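# ALL DUALITY-INVARIANT TREE AMPLITUDES OF AXIONIC GRAVITY

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

O(d,d) duality forces the tree amplitudes of graviton, axion and dilaton to be a double copy, at every multiplicity and every order in $\alpha'$. The solutions correspond one-to-one to two cubic couplings and an element of the Grothendieck–Teichmüller Lie algebra.

# 1. INTRODUCTION

The classical closed string has an O(d,d) symmetry, to all orders in $\alpha'$, when its massless fields are independent of d coordinates [1]. Siegel [2] made this symmetry linear by giving the two indices of $e_{mn}=g_{mn}+b_{mn}$ separate vierbeins, and wrote the two-derivative action in manifestly invariant form. His formalism grew into double field theory [3]. Here we determine which higher-derivative corrections are compatible with the symmetry. We work with tree amplitudes, since they are unaffected by field redefinitions.

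The external states are $\delta e_{mn}=\varepsilon_m\bar\varepsilon_n e^{ik\cdot x}$, with $k^2=\varepsilon\cdot k=\bar\varepsilon\cdot k=0$ and the duality-invariant dilaton unperturbed. As usual the dimension is arbitrary, so there are no Levi-Civita tensors or Gram identities. (Explicit factors of the dimension are treated as parameters.)

Duality on a circle $y$ acts on states with $k_y=0$ by $\bar\varepsilon_y\to-\bar\varepsilon_y$. This shifts $\varepsilon_i\cdot\bar\varepsilon_j$ by $-2\varepsilon_{iy}\bar\varepsilon_{jy}$ and fixes all other contractions. The $y$ components are independent of the contractions, so an invariant amplitude cannot depend on $\varepsilon_i\cdot\bar\varepsilon_j$. Conversely, an amplitude without these contractions is invariant under O(d)×O(d), the part of O(d,d) that fixes the background. This is the familiar factorization of left and right indices [4].

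With $s_I=\sum_{i<j\in I}k_i\cdot k_j$, the tree amplitudes $M_n$ of a duality-invariant local theory therefore satisfy the following conditions.

**(A)** $M_n$ is permutation symmetric and linear in each $\varepsilon_i$ and $\bar\varepsilon_i$. At order $\alpha'^w$ it has degree $2w+2$ in momenta. It is a sum of polynomials, containing no $\varepsilon_i\cdot\bar\varepsilon_j$, each divided by the propagators $s_I$ of a tree.

**(B)** $M_n$ vanishes for $\varepsilon_i=k_i$, and for $\bar\varepsilon_i=k_i$.

**(C)** Its residue at $s_I=0$ is the state sum $M_L\cdot M_R$. Its lowest order $M_n^{(0)}$ is the amplitude of the two-derivative action.

Let $\mathfrak{grt}_w$ be the weight-$w$ part of Drinfeld's Lie algebra $\mathfrak{grt}_1$. For $w\ge3$ it consists of the Lie polynomials $\psi(x,y)$ of degree $w$ that satisfy the pentagon equation [5,6]. Our result is:

*The solutions of (A)–(C) are exactly*

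$$M_n=\Big\langle\, Y_n^{\alpha'\mu}(\varepsilon),\ \exp\Big(\sum_{w\ge3}\alpha'^w\,\mathcal D_{\psi_w}\Big)\,Y_n^{\alpha'\bar\mu}(\bar\varepsilon)\Big\rangle ,\qquad \mu,\bar\mu\in\mathbf C,\quad \psi_w\in\mathfrak{grt}_w ,\tag{1}$$

*and distinct data $(\mu,\bar\mu,\psi_3,\psi_4,\dots)$ give distinct solutions.*

The pairing is the field-theory double copy, and $Y^\mu$ encodes gluon numerators with cubic vertex YM $+\,\mu F^3$; both are recalled in section 2. The operator $\mathcal D_\psi$, built in section 6, depends only on the $s_I$. Neither supersymmetry nor a double copy is assumed. The classification is on shell: we do not construct an off-shell action for each solution.

For general backgrounds, duality has so far been solved order by order, through $\alpha'^3$ [7,8]. A two-parameter family is known at higher orders [9]. The $\zeta(3)$ term, which is obstructed in the flux formulation [10], has just been written in double field theory [11]. The all-order classification of [12] concerns fields depending only on time. Related constraints follow from assuming a double copy [13] or maximal supersymmetry [14], and the associator is known to govern string amplitudes [15].

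Several ideas below are borrowed. The Ward identity of section 3 is a field-theory analogue of Moore's bracket relations [16]. The characterization of Yang–Mills amplitudes that follows it is in the spirit of [17]. Section 5 adapts cosimplicial descriptions of $\mathfrak{grt}_1$ due to Tamarkin, Willwacher and, closest to ours, Alm [18].

# 2. LOGARITHMIC FORMS

We first collect the known results that we use. Let $R_n$ be the polynomial ring of $n$-point Mandelstam invariants, and $\Omega_n$ the algebra of logarithmic forms on the moduli space $\mathcal M_{0,n}$ of points $z_1,\dots,z_n$ on the sphere. Define

$$\theta=\sum_{i<j}s_{ij}\,d\log(z_i-z_j),\qquad H_n=\frac{\Omega_n^{n-3}\otimes R_n}{\theta\wedge\Omega_n^{n-4}\otimes R_n},\qquad \langle\omega,\omega'\rangle=\sum_T\frac{\mathrm{Res}_T\,\omega\ \mathrm{Res}_T\,\omega'}{\prod_{I\in T}s_I},$$

where $T$ runs over trivalent trees. Let $\mathcal H_n$ be $H_n$ with rational functions of the $s_I$ allowed as coefficients. It has dimension $(n-3)!$, and the pairing is well defined and nondegenerate on it [19]. The residue of the pairing at $s_I=0$ is the pairing of $\mathrm{Res}_I\,\omega$ with $\mathrm{Res}_I\,\omega'$. Thus, if two forms with polynomial coefficients agree in $\mathcal H_n$, their residues agree in $\mathcal H_L\otimes\mathcal H_R$ at $s_I=0$.

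For the ordering $1,\dots,n$, draw the legs as the sides of a polygon, with vertex $v=0,\dots,n-1$ between legs $v$ and $v+1$. Its chords $c$ are the planar channels, whose invariants $X_c$ freely generate $R_n$. The dihedral coordinates $u_c$ [20] give generators $\lambda_c=d\log u_c$ of $\Omega_n$, with

$$\theta=\sum_cX_c\lambda_c .$$

On the divisor $u_c=0$, the $\lambda_{c'}$ with $c'$ crossing $c$ vanish, and the other $\lambda_{c'}$ become those of the two smaller polygons. The map $\pi$ that forgets a leg merges two adjacent vertices $v,v'$. It gives $\pi^*\lambda_{vj}=\lambda_{vj}+\lambda_{v'j}$ and leaves the other generators alone. For a set $S$ of chords we write $\lambda_S$ and $X_S$ for the products over $S$.

The Parke–Taylor form $PT=dz_2\cdots dz_{n-2}/\prod_{i=1}^{n-2}(z_{i+1}-z_i)$, with $(z_1,z_{n-1},z_n)=(0,1,\infty)$, has poles only at chords:

$$\mathrm{Res}_c\,PT=\mathrm{sg}(c)\,PT_L\wedge PT_R .$$

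For the chord that cuts off vertex $v$, which we call an ear, $\mathrm{sg}(c)=(-1)^{v-1}$. The forms $PT_\sigma$ for the orderings $(1,\sigma,n)$ are a basis of $\Omega_n^{n-3}$. The biadjoint scalar amplitude is $m(\omega)=\langle PT,\omega\rangle$.

Yang–Mills theory has polynomial BCJ numerators, which are the residues of a form $Y(\varepsilon)$. The $\langle PT_\sigma,Y\rangle$ are its partial amplitudes, and $M^{(0)}=\langle Y(\varepsilon),Y(\bar\varepsilon)\rangle$ [19,21]. The transmutation operator

$$\mathcal T=\partial_{\varepsilon_1\cdot\varepsilon_n}\prod_{i=2}^{n-1}\big(\partial_{\varepsilon_i\cdot k_{i-1}}-\partial_{\varepsilon_i\cdot k_n}\big)$$

and its permutations satisfy $\mathcal T_\sigma Y=PT_\sigma$ in $\mathcal H_n$, up to a nonzero constant [22].

More generally, integration by parts reduces the gluon correlator of the open bosonic string, with slope proportional to $\mu$, to a logarithmic form $Y^\mu=Y+O(\mu)$ whose coefficients have only tachyon poles [23]. Its term of order $\mu^p$ is therefore polynomial, of degree $n-2+2p$ in momenta. At three points,

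$$Y_3^\mu=Y_3+\mu F,\qquad F=(\varepsilon_1\cdot k_2)(\varepsilon_2\cdot k_3)(\varepsilon_3\cdot k_1).$$

The disk integrals are $\langle PT_\sigma,\cdot\,\rangle+O(\mu)$, so they separate the classes in $\mathcal H_n$, and they factorize on massless poles as $m$ does. The usual properties of open string amplitudes then say that the class of $Y^\mu$ is gauge invariant and permutation invariant up to sign, and that

$$\mathrm{Res}_I\,Y^\mu=\pm\,Y^\mu_L\cdot Y^\mu_R\quad\text{at } s_I=0,\tag{2}$$

with a sign independent of $\mu$.

# 3. DOUBLE COPY FROM DUALITY

Suppose two solutions agree below order $w\ge1$. Their difference $N_n$ at order $w$ satisfies (A), (B) and

$$\mathrm{Res}_{s_I=0}N=N_L\cdot M_R^{(0)}+M_L^{(0)}\cdot N_R .\tag{3}$$

We call such a family a linearized solution. The gauge-invariant functions of three polarizations are spanned by $Y_3$ and $F$. So $N_3=0$ for $w\geq3$, and $N_3\propto F\bar F$ for $w=2$. For $w=1$ we assume $N_3=0$; see section 7.

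Consider $N_{n+1}$, with an extra leg of momentum $q$ and polarization $\xi\bar\xi$. Write

$$x_i=q\cdot k_i,\quad a_i=q\cdot\varepsilon_i,\quad b_i=\xi\cdot\varepsilon_i,\quad c_i=\xi\cdot k_i,\quad \bar c_i=\bar\xi\cdot k_i ,$$

and set $q\cdot\bar\varepsilon_i=\bar\xi\cdot\bar\varepsilon_i=0$. This kills $\bar F$ at any cubic vertex formed by the extra leg and leg $i$. No tree contains two of the propagators $x_i$, so $N_{n+1}=\sum_iP_i/x_i$, with $P_i$ regular at a generic point of $x_1=\dots=x_n=0$. The two-derivative cubic vertex and (3) give

$$P_i=\bar c_iW_i+x_iP_i',\qquad W_i\big|_{x_i=0}=N_n(\varepsilon_i\to J_i,\ k_i\to k_i+q),\qquad J_i=c_i\varepsilon_i+b_iq-a_i\xi ,$$

where $P_i'$ is regular and linear in the $\bar c$'s. Now put $\bar\xi=q$, so that $\bar c_i=x_i$ and $N_{n+1}=0$. Letting all $x_i\to0$ removes the $P_i'$ and leaves $\sum_iW_i=0$.

At this point the Mandelstam invariants and barred contractions are the same in every $W_i$, and are otherwise generic. Hence the coefficient $A(\varepsilon)$ of each barred monomial in $N_n$ obeys the Ward identity

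$$\sum_iA(\varepsilon_i\to J_i,\ k_i\to k_i+q)=0\qquad(\text{all } q\cdot k_i=0).\tag{4}$$

The same derivation applies to $M^{(0)}$. Applying $\bar{\mathcal T}_\sigma$ then shows that Yang–Mills amplitudes obey (4). We now show that *every gauge-invariant solution of (4) is a combination of Yang–Mills amplitudes*, with coefficients rational in the $s_I$.

Let $E_{ij}=\varepsilon_i\cdot\varepsilon_j$ and $y_{ij}=\varepsilon_i\cdot k_j$. Eliminate $y_{in}$ $(i<n)$ and $y_{n1}$ by momentum conservation. Write $\partial_{ij}=\partial/\partial y_{ij}$, which is zero for an eliminated variable or for $i=j$. Then (4) reads

$$\sum_i e^{\sum_ja_j\partial_{ji}}\Big[c_i-a_i\sum_lc_l\,\partial_{il}+\sum_l(b_ia_l-a_ib_l)\,\partial_{E_{il}}\Big]A=0 .$$

The only relation among the $a,b,c$ is $\sum c_l=0$. For distinct $i,j,l$, compare the coefficients of $a_ia_jc_l$ and $a_ia_jc_i$, and separately take that of $a_ia_lb_j$:

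$$(\partial_{il}-\partial_{ij})(\partial_{jl}-\partial_{ji})A=0,\tag{5}$$

$$\big[(\partial_{ij}-\partial_{il})\,\partial_{E_{jl}}+(\partial_{lj}-\partial_{li})\,\partial_{E_{ji}}\big]A=0 .\tag{6}$$

Represent a monomial by a graph with an arrow $i\to j$ for each $y_{ij}$, and call the legs that occur in $E$'s roots. No arrow ends at $n$. For $i,j,l<n$, equation (5) gives

$$\partial_{ij}\partial_{ji}A=0,\qquad \partial_{il}\partial_{jl}A=(\partial_{ij}\partial_{jl}+\partial_{ji}\partial_{il})A .\tag{7}$$

The first relation excludes cycles of length two, and the second expresses any longer cycle through shorter ones. So every monomial of $A$ is a rooted forest, and in particular contains an $E$. For $n=3$ this excludes $F$, so $N_3=0$ also for $w=2$.

Suppose $A\neq0$, and let $A_h$ be its part with the smallest number $h$ of $E$'s. For $j\ne1,n$, the lowest part of the gauge variation of leg $j$ gives

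$$\sum_iy_{ij}\,\partial_{E_{ij}}A_h=0 .$$

Take a monomial of $A_h$ containing $E_{ij}$. Its contribution can cancel only against a monomial that contains the arrow $i\to j$ and has some other arrow $l\to j$ replaced by $E_{lj}$. One tree of that monomial is the branch at $l$ of the old tree rooted at $j$.

Start from any tree not containing leg 1 and repeat this step. The tree shrinks each time, and the process can stop only at the root $n$. So every tree not containing 1 contains $n$, which forces $h=1$. Moreover, some monomial is $E_{nl}$ times a tree on $1,\dots,n-1$ rooted at $l$. By (6) with $j=n$, moving this root along an edge only changes the sign of the coefficient. Therefore $A$ is determined by the coefficients of $E_{1n}$ times trees $\tau$ on $1,\dots,n-1$ rooted at 1.

To such a tree, with arrows $j\to p(j)$, assign the form

$$\omega_\tau=\frac{dz_2\cdots dz_{n-2}}{\prod_{j=2}^{n-1}(z_j-z_{p(j)})} .$$

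The second relation in (7) reduces any tree to chains. The $\omega_\tau$ obey the same relation, and the chains are the basis $PT_\sigma$. So the coefficients are the values $\ell_A(\omega_\tau)$ of a linear functional on $\Omega_n^{n-3}$.

This functional vanishes on $\theta\wedge\Omega_n^{n-4}$. To see this, take a forest on $1,\dots,n-1$ with two trees, one rooted at 1 and the other called $U$. Root $U$ at $j$, and take the coefficient of $E_{1n}$ times this forest in the gauge variation of leg $j$:

$$\sum_{l\notin U,\ l<n}s_{jl}\,\ell_A(\omega_{\tau(j,l)})+\sum_{i\text{ adjacent to }j}C_{ij}=0 .$$

Here $\tau(j,l)$ has the extra arrow $j\to l$. The term $C_{ij}=C_{ji}$ is the coefficient of the monomial in which the edge $ij$ is replaced by $E_{ij}$.

Sum over $j\in U$ with signs that alternate along the edges of $U$, so that the $C_{ij}$ cancel. Moving the root along an edge also transposes two factors of $\bigwedge_jd\log(z_j-z_{p(j)})$. The sum is therefore $\pm\ell_A(\theta\wedge\eta)$, where $\eta$ is the product of the $d\log$'s of the edges of the forest, contracted with the generator of scaling. Such $\eta$ span $\Omega_n^{n-4}$.

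Thus $A\mapsto\ell_A$ embeds the solutions in the dual of $\mathcal H_n$. Since $\mathcal T_\sigma Y\propto PT_\sigma$, the Yang–Mills amplitudes already fill that space, which proves the claim.

Using the claim for both polarizations,

$$N_n=B_n\big(Y(\varepsilon),Y(\bar\varepsilon)\big)$$

for a unique, hence permutation-invariant, bilinear form $B_n$ on $\mathcal H_n$. It is determined by the single functional $f_n(\omega)=B_n(PT,\omega)$.

Now $f_n(PT_\sigma)\propto\mathcal T\bar{\mathcal T}_\sigma N_n$, which has only simple physical poles. Insert (2) in (3) and apply $\mathcal T\bar{\mathcal T}_\sigma$. Since $PT$ has only planar poles, we find that $f_n(\omega)$ is a Laurent polynomial in the $X_c$, homogeneous of degree $w+3-n$, with

$$f_3=0,\qquad f_n(\theta\wedge\eta)=0,\qquad \mathrm{Res}_{X_c=0}\,f_n(\omega)=\mathrm{sg}(c)\,(f\otimes m+m\otimes f)(\mathrm{Res}_c\,\omega).\tag{8}$$

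# 4. REDUCTION TO CONSTANTS

Call a form regular if it has no residue at any chord. Regularity is preserved by products, by restriction to the divisors $u_c=0$, and by forgetful pullbacks [20]. On regular top forms $f_{w+3}$ is a constant. We show that *if these constants vanish, then $f=0$.*

Let $\mathcal F_r$ consist of the top forms whose $(r+1)$-fold residues along noncrossing chords all vanish, with $\mathcal F_{-1}=0$. Then $\mathcal F_r$ is spanned by $\mathcal F_{r-1}$ and the forms

$$\omega=\lambda_S\wedge\kappa,\qquad S\text{ noncrossing},\quad |S|=r,\quad\kappa\text{ regular}.\tag{9}$$

Indeed, for $\omega\in\mathcal F_r$, each $\mathrm{Res}_S\,\omega$ is a sum of products of regular forms on the polygons cut out by $S$. Pull these back by the maps that keep one leg behind each side of such a polygon. This gives a regular $\kappa_S$ that restricts to $\mathrm{Res}_S\,\omega$, and $\omega-\sum_S\lambda_S\wedge\kappa_S$ lies in $\mathcal F_{r-1}$.

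We use induction on $r$, assuming that $f$ vanishes on $\mathcal F_{r-1}$ for all $n$. By (8), $f$ then takes polynomial values on $\mathcal F_r$, so it vanishes there for $n>w+3$. We continue by descending induction on $n$. Assume that $f_{n+1}$ vanishes on $\mathcal F_r$, and take $\omega$ as in (9).

First we show that $f_n(\omega)$ does not depend on $X_{vp}$ for any chord $(v,p)\notin S$. Insert a leg that splits $v$ into $v,v'$. This creates two ears, $e=(v-1,v')$ and $e'=(v,v+1)$. Since $\pi^*\omega$ is annihilated by every pulled-back one-form, $f_{n+1}(\theta\wedge\pi^*\omega)=0$ becomes

$$\sum_j(X_{vj}-X_{v'j})\,f(\lambda_{vj}\wedge\pi^*\omega)+X_e\,f(\lambda_e\wedge\pi^*\omega)+X_{e'}\,f(\lambda_{e'}\wedge\pi^*\omega)=0,$$

where $(v,j)$ runs over the chords of the $n$-gon at $v$. The form $\pi^*\omega$ has no residue at $e$ or $e'$, and restricts to $\omega$ on both.

Set $X_e=X_{e'}=0$, and $X_{v'j}=X_{vj}$ for $j\ne p$. By (8), the last two terms become $\pm f_n(\omega)$, evaluated with $X_{v'p}$ and with $X_{vp}$ respectively. The remaining term contains

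$$\lambda_{vp}\wedge\pi^*\omega=-\lambda_{v'p}\wedge\pi^*\omega .$$

The left side shows that a nonzero $(r+1)$-fold residue of this form must involve $(v,p)$. The right side has no residue at $(v,p)$. So the form lies in $\mathcal F_r$, and $f$ annihilates it. This proves the independence of $X_{vp}$.

For $r=0$, $f_n(\omega)$ is now a constant. It vanishes by degree if $n\ne w+3$, and by hypothesis if $n=w+3$.

For $r>0$, choose $c\in S$ and put $\eta=\lambda_{S\setminus c}\wedge\kappa$. Every $\lambda_{c'}\wedge\eta$ lies in $\mathcal F_r$, so each $f$ in

$$\sum_{c'}X_{c'}\,f_n(\lambda_{c'}\wedge\eta)=0$$

is a polynomial. Setting $X_{c'}=0$ for all $c'\notin S$ leaves only $X_cf_n(\omega)=0$. This completes both inductions.

# 5. PENTAGON EQUATION

Let $\mathfrak p_n$ be the Lie algebra with generators $t_{ij}=t_{ji}$ $(i\neq j)$, subject to $\sum_jt_{ij}=0$ and to $[t_{ij},t_{kl}]=0$ for distinct indices. Set $t_I=\sum_{i<j\in I}t_{ij}$. The $t_c$ are the basis of generators dual to the $\lambda_c$, and they commute for noncrossing chords.

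The homology $H_j(\mathfrak p_n)$ is concentrated in weight $j$ and is dual to $\Omega_n^j$ [24]. Thus the cycles of weight $j$ in $\Lambda^j\mathfrak p_n$, which we call Koszul chains, are the functionals on $\Omega_n^j$. They form a quasi-isomorphic subcomplex of the Chevalley–Eilenberg complex $(\Lambda\mathfrak p_n,\partial)$.

It is convenient to add a central generator for each side of the polygon. The resulting algebra $\hat{\mathfrak p}_n$ is the framed braid Lie algebra on $n-1$ strands. It has generators $t_{ij}$ for $1\le i\le j<n$, with $t_{ii}$ central, and the chord or side from $u$ to $v$ is $\sum_{u<i\le j\le v}t_{ij}$.

Inserting a vertex $v$ defines a homomorphism $\delta_v:\hat{\mathfrak p}_n\to\hat{\mathfrak p}_{n+1}$, which maps $\mathfrak p_n$ into $\mathfrak p_{n+1}$. Together with deletion of strands, these maps make $\hat{\mathfrak p}_\bullet$ cosimplicial. On families $\beta_n\in\Lambda^j\hat{\mathfrak p}_n$, graded by $n-j$, define

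$$(\mathbf d\beta)_n=(-1)^n(\partial\beta_n+\delta\beta_{n-1}),\qquad \delta=\sum_v(-1)^{v-1}\delta_v .\tag{10}$$

For $\psi$ in the free Lie algebra $\mathfrak p_4$, the five-term equation $\delta\psi=0$ is the pentagon equation. *In weight $w\ge2$, the cohomology of $\mathbf d$ in degree 3 is the space of its solutions.*

For the proof, note that $\hat{\mathfrak p}_1=0$, and that $\hat{\mathfrak p}_2$ and $\hat{\mathfrak p}_3$ are abelian. On $\hat{\mathfrak p}_2$ we have $\delta t_{11}=t_{12}$. On $\hat{\mathfrak p}_3$ we have $\delta t_{11}=t_{11}+t_{12}$ and $\delta t_{22}=-t_{23}-t_{33}$. So the $\delta$-cohomology of $\hat{\mathfrak p}_\bullet$ vanishes for $n-1<3$.

Since $\Lambda^j$ is a direct summand of the $j$th tensor power, the Eilenberg–Zilber theorem shows that the $\delta$-cohomology of $\Lambda^j\hat{\mathfrak p}_\bullet$ vanishes for $n-1<3j$. For $j\ge2$ it therefore lies in degree $n-j\ge5$. Only the subcomplex $j=1$ contributes in degree 3, and it has no coboundaries there in weight $w\geq2$. This proves the statement.

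Now let $w\geq3$, and let $\gamma(\omega)$ be the constant term of the Laurent polynomial $f_{w+3}(\omega)$. Then $\gamma$ is a Koszul chain in $\Lambda^w\mathfrak p_{w+3}$. For $\eta\in\Omega^w_{w+4}$, take the constant term of $\sum_cX_cf(\lambda_c\wedge\eta)=0$, using (8). The amplitude $m$ has a constant term only at three points, so only the ears $c_v$ contribute:

$$0=\sum_v(-1)^{v-1}\gamma\big(\mathrm{Res}_{c_v}(\lambda_{c_v}\wedge\eta)\big)=(\delta\gamma)(\eta).$$

So $\gamma$ is a cocycle of degree 3, and its class is a solution of the pentagon equation.

Suppose this class vanishes. Since the Koszul chains are a quasi-isomorphic subcomplex, $\gamma=\delta\beta$ for a Koszul chain $\beta\in\Lambda^w\hat{\mathfrak p}_{w+2}$. Set the sides of the $(w+3)$-gon to zero. Then $\delta_v\beta$ becomes a Koszul chain of $\mathbf Ct_{c_v}\oplus\mathfrak p_{w+2}$ of degree $w$. Because $\Omega^w_{w+2}=0$, it has the form $t_{c_v}\wedge\beta'$, which acts on forms through $\mathrm{Res}_{c_v}$.

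Hence $\gamma$ vanishes on regular forms, and section 4 gives $N=0$. We conclude that *the linearized solutions of order $w\ge3$ embed linearly in $\mathfrak{grt}_w$.*

# 6. CONSTRUCTION OF THE AMPLITUDES

We use the standard action of $\psi\in\mathfrak{grt}_w$ on $\mathfrak p_n$ [5,25]. Join two trivalent trees $T,T'$ by a sequence of moves, each replacing one channel $I$ by another $J$, and let $\psi_{TT'}$ be the sum of the $\psi(t_I,t_J)$. This sum is independent of the sequence, and there is a derivation $\mathcal D_T$ of $\mathfrak p_n$ with

$$\mathcal D_T\,t_I=[\psi_{TT'},t_I]\quad\text{for any }T'\ni I .$$

In particular, $\mathcal D_T-\mathcal D_{T'}=\mathrm{ad}\,\psi_{TT'}$, and $\mathcal D_T\,t_I=0$ for $I\in T$.

From now on, give the chains coefficients in $R_n$, and add to $\partial$ the contraction with the character $t_I\mapsto s_I$. On Koszul chains, $\partial$ is then the transpose of $\theta\wedge$. Filtering by polynomial degree shows that their inclusion is still a quasi-isomorphism. Both complexes are free and bounded below, so it is a homotopy equivalence.

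The derivation $\mathcal D_T$ takes values in commutators, so it commutes with $\partial$. By transposition it induces an $R_n$-linear operator $\mathcal D_\psi$ on $H_n$, of degree $w$. Cartan's formula shows that $\mathrm{ad}\,\psi_{TT'}$ is homotopic to zero. So $\mathcal D_\psi$ is independent of $T$ and commutes with permutations.

Given a channel, choose an ordering in which it is a chord $c$, and a triangulation $T\ni c$. On $\mathbf Ct_c\oplus\mathfrak p_L\oplus\mathfrak p_R$ the derivation acts as $0\oplus\mathcal D_{T_L}\oplus\mathcal D_{T_R}$. The restriction to this algebra, in top cohomology, is $\mathrm{Res}_c$ at $X_c=0$. Hence

$$\mathrm{Res}_c\circ\mathcal D_\psi=(\mathcal D_\psi\otimes1+1\otimes\mathcal D_\psi)\circ\mathrm{Res}_c\quad\text{at }X_c=0 .\tag{11}$$

It follows that (1) is a solution. Both arguments of the pairing have polynomial representatives at each order, which gives (A). Gauge invariance of $Y^\mu$ gives (B). Equations (2) and (11) give (C).

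We must also show that $\psi\neq0$ acts nontrivially on some $\mathcal H_n$. For a family $\beta_n\in\Lambda\mathfrak p_n\otimes R_n$, $n\ge4$, form the sum of planar diagrams with one $\beta$ vertex:

$$\mathcal I_n(\beta)=\sum_S\mathrm{sg}(S)\,\frac{t_S}{X_S}\wedge\beta_Q .$$

Here $S$ cuts the $n$-gon into triangles and one larger polygon $Q$, the chain $t_S$ is the wedge product of the $t_c$, and $\mathrm{Res}_S\,PT=\mathrm{sg}(S)\,PT_Q$.

The boundary $\partial$ either acts on $\beta_Q$ or removes one factor $t_c/X_c$. If $c$ separates two triangles, the term cancels against the one with the other diagonal of their quadrilateral. If $c$ borders $Q$, it is an ear of the enlarged polygon, and these terms add up to $\delta\beta$. With $\mathbf d$ as in (10), now including the character, this gives

$$\partial\,\mathcal I_n(\beta)=(-1)^n\,\mathcal I_n(\mathbf d\beta).$$

The functional $m$ is the cycle $\sum_T\mathrm{sg}(T)\,t_T/X_T$, summed over triangulations. Since $\mathcal D_Tt_T=0$, Cartan's formula gives, up to boundaries,

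$$\mathcal D_{T_0}m=\sum_T\mathrm{sg}(T)\,\mathrm{ad}(\psi_{T_0T})\frac{t_T}{X_T}\ \simeq\ \pm\sum_T\mathrm{sg}(T)\,\psi_{T_0T}\wedge\partial\frac{t_T}{X_T}=\pm\,\mathcal I_n(\psi).$$

In the last step the two triangulations of each quadrilateral combine into $\psi_{TT'}$, and $\psi$ is regarded as a family concentrated at $n=4$.

This family is $\mathbf d$-closed. So $\psi=\beta+\mathbf d\rho$, where each $\beta_n$ is a Koszul chain of top degree $n-3$. Then $\mathcal I_n(\beta)$ is a top Koszul chain homologous to $\mathcal I_n(\psi)$. As a functional on forms it therefore equals $\pm\,m\circ\mathcal D_\psi$.

Suppose $\mathcal D_\psi$ vanishes on every $\mathcal H_n$. Since $\mathcal I_n(\beta)$ is $\beta_n$ plus terms built from smaller polygons, induction gives $\beta=0$. Then $\psi=\mathbf d\rho$. Setting all $X_c=0$ makes $\psi$ exact in the complex of section 5, so $\psi=0$.

The components of $Y$ span $\mathcal H_n$. Thus $\psi\mapsto\langle Y(\varepsilon),\mathcal D_\psi Y(\bar\varepsilon)\rangle$ embeds $\mathfrak{grt}_w$ in the linearized solutions of order $w$. Section 5 gave an embedding in the opposite direction, and $\mathfrak{grt}_w$ is finite dimensional. So *these are all the linearized solutions of order $w\geq3$.*

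# 7. CUBIC COUPLINGS AND STRINGS

We now match an arbitrary solution with (1), one order at a time.

At order $\alpha'$, the three-point amplitude is $\mu F\bar Y_3+\bar\mu Y_3\bar F$, which fixes $\mu$ and $\bar\mu$. The difference from (1) then has $N_3=0$. A quadrilateral has no regular top form, so section 4 gives $N=0$.

At order $\alpha'^2$, section 3 gave $N_3=0$. Since $\mathcal H_4$ is one dimensional, $B_4=g\,\langle\cdot,\cdot\rangle$ with $g(s,t,u)$ symmetric and of degree two. By (8), $f_4(\lambda_c)=\pm g/X_c$ is a polynomial. So $g$ is divisible by $stu$, and must vanish. Then $f_5$ has no poles and is constant. Because the $X_c$ are independent, $\sum_cX_cf_5(\lambda_c\wedge\eta)=0$ forces $f_5=0$. Section 4 again gives $N=0$.

At order $w\ge3$, suppose the lower orders have been matched. The difference is a linearized solution, so by section 6 it is removed by exactly one choice of $\psi_w$. That choice does not affect the lower orders. This proves the result stated in section 1.

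The gravitational sectors of the string theories are particular points of (1). Type II has $\mu=\bar\mu=0$, the heterotic string has one of the two nonzero, and the bosonic string has $\mu=\bar\mu\ne0$. The number $d_w=\dim\mathfrak{grt}_w$ of new couplings allowed at order $\alpha'^w$ is the same for all of them.

By the recently proved Deligne–Drinfeld conjecture [26], $\mathfrak{grt}_1$ is freely generated by one element in each odd weight $3,5,7,\dots$. (Only this final count uses that theorem, which had been checked independently through weight 29 [27].) Therefore

$$\prod_{w\ge3}(1-x^w)^{d_w}=\frac{1-x^2-x^3}{1-x^2},$$

| $w$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $d_w$ | 1 | 0 | 1 | 0 | 1 | 1 | 1 | 1 | 2 | 2 | 3 | 3 |

The first entry is the $\zeta(3)$ coupling, whose uniqueness was found by computer in [7]. Duality allows no new coupling at orders $\alpha'^4$ and $\alpha'^6$, and exactly one at each of $\alpha'^5$ and $\alpha'^7$. Five numbers thus determine every duality-invariant tree amplitude through order $\alpha'^7$, for any number of legs.
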